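\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\Cox{\hfill$\Box$\medskip}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\D{\Delta}
\def\L{\Lambda}
\def\LL{\mathcal L}
\def\ba{\setminus}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{The posterior variance and\\ the exact range of Gibbsianness\\ for transforms of Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
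For an arbitrary single-site kernel on a general spin space, we determine exactly up to which coupling strength all Gibbs measures have Gibbsian images. The threshold is the inverse of the largest variance of a tilted posterior measure. Below it we prove a continuity estimate in a posterior metric, at the threshold the image is still Gibbs, and above it there are translation-invariant counterexamples in every lattice dimension.

We extend the continuity estimate to the short-time evolution under interacting jump dynamics, which may be long-range, degenerate and non-reversible. Only summable second differences of the Hamiltonian and of the rates are needed when the updates have bounded size. Two examples on $\Z$ show that summable first differences are not enough.
\end{abstract}

\section{Introduction}

A Gibbs measure that is observed through noise, coarse-grained, or evolved in time need not remain a Gibbs measure. The obstruction is a phase transition of the unobserved spins, conditional on the observed ones \cite{EFS,EFHR}. Such a transition needs room. The coupling must be strong, and the observation must leave the hidden spins enough freedom to respond to it. This paper determines the exact balance between the two.

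The general theory for single-site transformations is due to K\"ulske and Opoku \cite{KO}; see also the review \cite{EKOR}. Their main theorem concerns potentials with finite triple norm $\sup_i\sum_{A\ni i}|A|\,\|\Phi_A\|_\infty$ and kernels with a positive density. It states that the image is Gibbs if the posterior measures are concentrated enough for the constrained system to satisfy Dobrushin's condition. It also bounds the dependence on the conditioning, the ``goodness'' of the image, in the posterior metric. For discretizations the criterion was improved by van Enter, K\"ulske and Opoku \cite{EKO}, who obtained the right order of magnitude for planar rotators. These are sufficient conditions, and they leave open how far the Gibbsian regime of a given kernel extends.

Interacting dynamics have been treated by cluster expansions. Le Ny and Redig \cite{LR} proved short-time Gibbsianness for Ising spins with a finite-range initial potential and local dynamics. Weakly coupled particle systems were studied in \cite{MN}, and diffusions in \cite{DR,ER,RRR}. Expansions need much more decay than a finite triple norm provides. It was pointed out in \cite{EKOR} that the approach of \cite{KO} had given no result for interacting dynamics, although one was expected.

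Our main statement (Theorem \ref{exact}) is a necessary and sufficient condition. Let $a$ bound the local fields and $b$ the total coupling of a site. Let $v_a$ be the largest variance of a posterior measure in a field of size $a$. Unless the kernel erases all information, it preserves Gibbsianness on this class of Hamiltonians if and only if
\[
b\,v_a\le 1 .
\]
The kernel is arbitrary, and the threshold is the same if only translation-invariant potentials with finite triple norm on $\Z^D$ are admitted. Theorem \ref{good} gives the accompanying continuity estimate. Theorem \ref{dyn} and Corollary \ref{both} remove the assumption that the transformation acts independently at different sites. One might hope that every Gibbs measure stays Gibbs for a short time under every particle system satisfying Liggett's existence condition. Theorem \ref{loss} shows that this is false, on account of either the measure or the dynamics.

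We borrow several ideas. Below the threshold we follow the strategy of \cite{KO}, with Dobrushin's comparison argument in the Kantorovich distance \cite{Dob,Fol}. Above it we combine a Kac limit \cite{LP} with Israel's convexity method for producing phase transitions \cite{Isr}. For the dynamics we apply a maximum principle to second differences of the log-density. Estimates of this kind for heat kernels in many variables go back to Sj\"ostrand \cite{Sjo}. The examples of Theorem \ref{loss} use majorities on many scales, in the spirit of Bramson and Kalikow \cite{BK}.

Section 2 contains the results. Section 3 proves the positive statements on single-site kernels and Section 4 the converse. Section 5 treats interacting dynamics, and Section 6 the immediate loss of Gibbsianness.

\section{Main Results}

\subsection{Local fields and couplings}

Let $G$ be a countable set and $S$ a standard Borel space with an a priori probability measure $\a$. Let $d\le1$ be either the discrete metric on $S$, or a complete separable metric generating its $\s$-algebra. The first choice is the metric-free setting of \cite{KO}. We write $\LL_a$ for the measurable functions on $S$ with Lipschitz constant $\Lip\le a$. For probability measures we put
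\[
\|\pi-\bar\pi\|=\sup_E|\pi(E)-\bar\pi(E)|,\qquad
W(\pi,\bar\pi)=\sup_{f\in\LL_1}|\pi(f)-\bar\pi(f)|,\qquad
\pi^g=\frac{e^g\pi}{\pi(e^g)} .
\]
For matrices, $\|M\|=\sup_i\sum_j|M_{ij}|$.

A function on $S^G$ is quasilocal if it is a uniform limit of bounded measurable functions of finitely many spins. A \emph{Hamiltonian} is a family $H=(H_\L)$ of quasilocal functions, indexed by the finite $\L\subset G$, such that $H_\D-H_\L$ does not depend on $\s_\L$ when $\L\subset\D$. A measure is \emph{Gibbs} for $H$ if its conditional distributions are
\[
\g_\L(d\s_\L|\omega)=Z_\L(\omega)^{-1}e^{-H_\L(\s_\L\omega_{\L^c})}\a^\L(d\s_\L).
\]
We call a measure \emph{non-Gibbs} if, at some site $i$, no version $\g_i$ of its single-site conditional distribution satisfies $\sup_{\z_V=\bar\z_V}\|\g_i(\cdot|\z)-\g_i(\cdot|\bar\z)\|\to0$ as $V\uparrow G$. This rules out every Hamiltonian and every a priori measure.

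Let $\nabla_iF$ denote the increment of $F$ when the spin at $i$ is changed from $x$ to $\bar x$. For $j\ne i$, let $\nabla_j$ change the spin at $j$ from $y$ to $\bar y$. Taking suprema over these values and all other spins, set
\[
\d_i(F)=\sup\frac{|\nabla_iF|}{d(x,\bar x)},\qquad
\d_{ij}(F)=\sup\frac{|\nabla_i\nabla_jF|}{d(x,\bar x)\,d(y,\bar y)} .
\]

\begin{defn}
Put $a_i=\d_i(H_i)$, $J_{ij}=\d_{ij}(H_i)$ for $j\neq i$, and $J_{ii}=0$. The \textbf{field strength} and the \textbf{coupling strength} of $H$ are
\[
a(H)=\sup_i a_i,\qquad b(H)=\|J\| .
\]
\end{defn}

The matrix $J$ is symmetric. For the discrete metric, $a(H)$ and $b(H)$ are finite if $H_\L=\sum_{A\cap\L\ne\emptyset}\Phi_A$ and $\Phi$ has finite triple norm. We will repeatedly use the interpolation formula
\begin{equation}\label{interp}
\pi^{\bar g}(f)-\pi^{g}(f)=\int_0^1\Cov_{\pi^{g+s(\bar g-g)}}(f,\bar g-g)\,ds .
\end{equation}
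In particular $\|\pi^g-\pi^{\bar g}\|\le\frac14\Lip(g-\bar g)$, and therefore
\begin{equation}\label{first}
\|\g_i(\cdot|\z)-\g_i(\cdot|\bar\z)\|\le\frac14\sum_{j\ne i}J_{ij}\,d(\z_j,\bar\z_j).
\end{equation}

\subsection{Two-layer models: the exact range of Gibbsianness}

Let $S'$ be a second standard Borel space. Let $K$ be any probability measure on $S\times S'$ with first marginal $\a$; no density is assumed. Denote its second marginal by $\a'$ and the posterior measures by $\a_\eta=K(\cdot|\eta)$, $\eta\in S'$. The image of a first layer measure $\mu$ is
\[
\mu'(d\eta)=\int\mu(d\s)\prod_{i\in G}K(d\eta_i|\s_i).
\]

\begin{defn}
The \textbf{posterior variance} and the \textbf{tilted posterior metric} at field strength $a$ are
\[
v_a=\esssup_{\eta}\ \sup_{g\in\LL_a,\,f\in\LL_1}\Var_{\a_\eta^g}(f),\qquad
d_a(\eta,\bar\eta)=\sup_{g\in\LL_a}W(\a_\eta^g,\a_{\bar\eta}^g).
\]
\end{defn}

Up to constants, $\LL_1$ contains a countable family that is dense in it in $L^1(\pi)$ for every $\pi$. For discrete $d$ take rational-valued step functions over a countable generating algebra. Otherwise take finite minima of functions $q+d(\cdot,x)$, with $q$ rational and $x$ in a countable dense set. So the inner supremum in $v_a$ can be restricted to a countable set independent of $\eta$. We redefine $\a_\eta$ as a Dirac measure on the null set where this supremum exceeds $v_a$.

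\begin{thm}\label{exact}
Let $a,b\in(0,\infty)$.
\begin{enumerate}
\item Suppose $b\,v_a\le1$. For every countable $G$ and every Hamiltonian with $a(H)\le a$ and $b(H)\le b$, there is a Hamiltonian $H'$ such that $\mu'$ is Gibbs for $H'$ whenever $\mu$ is Gibbs for $H$.
\item Suppose $b\,v_a>1$ and $K\ne\a\otimes\a'$. On every lattice $\Z^D$, $D\ge1$, there is a translation-invariant potential with $a(H)<a$ and $b(H)<b$ such that $\mu'$ is non-Gibbs for every translation-invariant Gibbs measure $\mu$. It is the sum of a bounded finite-range potential and an absolutely summable pair potential, so its triple norm is finite.
\end{enumerate}
\end{thm}

Translation-invariant Gibbs measures exist for such potentials \cite[Chapters 4 and 5]{Geo}. If $K=\a\otimes\a'$, then $\mu'$ is always a product measure.

For the discrete metric the threshold has a closed form. By convexity, the variance is maximized over indicator functions. A tilt in $\LL_a$ shifts the log-odds of a set by an arbitrary amount in $[-a,a]$. Hence
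\begin{equation}\label{cosh}
\frac1{v_a}=4\cosh^2\frac{(h_K-a)_+}{2},\qquad
h_K=\essinf_\eta\ \inf_E\Big|\log\frac{\a_\eta(E)}{\a_\eta(E^c)}\Big| .
\end{equation}
For Ising spins with uniform $\a$, flipping independently at rate one for a time $t$, we have $h_K=\log\coth t$.

For a partition of $S$ into cells of diameter at most $\rho$ we have $v_a\le\rho^2/4$. Take the nearest-neighbour planar rotator at inverse temperature $\beta$, with $q$ equal arcs and $d$ equal to half the Euclidean distance. We obtain the sufficient condition $2D\beta\sin^2(\pi/q)\le1$, which is that of \cite{EKO} with the endpoint added. Note that Theorem \ref{exact} is sharp for the class of Hamiltonians. An individual model may have a larger Gibbsian regime.

The continuity estimate holds under a condition adapted to the individual Hamiltonian. Put $C_{ii}=0$ and
\[
C_{ij}=\sup\frac{\big|\Cov_{\a_\eta^g}\big(f,\,H_i(\cdot\,\z_{i^c})-H_i(\cdot\,\bar\z_{i^c})\big)\big|}{d(\z_j,\bar\z_j)} .
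\]
The supremum is over $\eta\in S'$, $g\in\LL_{a_i}$, $f\in\LL_1$, and $\z,\bar\z$ differing exactly at $j$. If $a(H)\le a$, then $C\le v_aJ$ entrywise by the Cauchy--Schwarz inequality.

\begin{thm}\label{good}
Suppose $a(H)\le a<\infty$, $b(H)<\infty$ and $\|C\|<1$. The last condition holds in particular if $b(H)v_a<1$. Then the conclusion of Theorem \ref{exact}(1) holds, and
\begin{equation}\label{Q}
\|\g'_i(\cdot|\eta)-\g'_i(\cdot|\bar\eta)\|\le\sum_{j\ne i}Q_{ij}\,d_a(\eta_j,\bar\eta_j),\qquad
Q=\frac14\,J\sum_{n\ge0}C^n .
\end{equation}
\end{thm}

For the identity transformation, $C=0$ and $d_a=d$, so (\ref{Q}) reduces to (\ref{first}) with no loss. In terms of the posterior metric $d'(\eta,\bar\eta)=\|\a_\eta-\a_{\bar\eta}\|$ of \cite{KO} we have $d_a\le\min\{1,e^ad'\}$. This follows from
\[
\a_\eta^g(f)-\a_{\bar\eta}^g(f)=\frac{(\a_\eta-\a_{\bar\eta})\big(e^g(f-\a^g_{\bar\eta}(f))\big)}{\a_\eta(e^g)} .
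\]

\noindent\textbf{Remark:}
Let $d$ be discrete. For $f\in\LL_1$, $g\in\LL_{a_i}$ and any constant $c$ we have $|\Cov_{\pi^g}(f,F)|\le e^{a_i}\pi(|F-c|)$. So, with the conditional deviation matrix $\bar B$ of \cite{KO},
\[
C_{ij}\le\exp\Big(\sum_{A\ni i}\operatorname{osc}\Phi_A\Big)\bar B_{ij}.
\]
Theorem \ref{good} therefore covers the range of the main theorem of \cite{KO}, with one necessary correction. In arXiv:0711.3764 the sum in this exponent runs only over $A\supset\{i,j\}$, and that is not sufficient. Indeed, the low-temperature plus phase of the Ising model is non-Gibbs after a long spin-flip evolution \cite{EFHR}. Put a large field into $\a$ and cancel it by a single-site potential. This changes neither $\mu'$ nor the sum over $A\supset\{i,j\}$, but it makes $\|\bar B\|$ arbitrarily small.

\subsection{Goodness of short-time Gibbsianness for interacting dynamics}

In the rest of Section 2, $d$ is the discrete metric. Consider the generator
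\[
Lf(\s)=\sum_{A}\int_{S^A}c_A(\s,d\xi)\,[f(\xi\s_{A^c})-f(\s)],
\]
where $A$ runs over the finite non-empty subsets of $G$. The role of the posterior is now played by reversed rates $\hat c_A$, which we assume to exist:
\[
\a^A(d\xi)\,c_A(\xi\z,d\xi')=\a^A(d\xi')\,\hat c_A(\xi'\z,d\xi)\qquad\text{for all }\z\in S^{A^c}.
\]
If $S$ is finite and $\a$ is uniform, $\hat c_A$ is just the transposed rate matrix.

We assume that $c_A$ and $\hat c_A$ are bounded and quasilocal as measure-valued functions of $\s$, in the total mass norm. In this norm let $r_A$ bound both of them. For distinct $i,j\notin A$, let $r_{A,i}$ and $r_{A,ij}=r_{A,ji}$ bound their differences $\nabla_i$ and $\nabla_i\nabla_j$. For $i\in A$ and $j\neq i$ we use the trivial bounds $r_{A,i}=2r_A$ and $r_{A,ij}=r_{A,ji}=2r_{A,j}$. Finally, $r_{A,ii}=r_{A,i}$ for all $i$. Fix $\bar a>0$, put $e_A=e^{\bar a|A|}$, and assume
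\begin{equation}\label{R}
R:=\sup_i\sum_j\sum_A|A|\,e_A\,r_{A,ij}<\infty .
\end{equation}
Here $A$ is the set of sites that are changed. No exponential weight is put on the sites on which a rate merely depends. Condition (\ref{R}) holds for every $\bar a$ in the following cases.
\begin{itemize}
\item Bounded finite-range rates on $\Z^D$, with $S$ finite and $\a$ uniform.
\item Exclusion, voter and contact processes with $\sup_i\sum_j(p_{ij}+p_{ji})<\infty$, where $p$ is the jump or infection kernel.
\item Glauber rates $\kappa\big(H^\Psi_k(\xi\s_{k^c})-H^\Psi_k(\s)\big)\a(d\xi)$ on any $S$, where $0\le\kappa\in C^2(\R)$ and $\sup_i\sum_{A\ni i}|A|^2\|\Psi_A\|_\infty<\infty$. This includes all uniformly absolutely summable pair potentials $\Psi$.
\end{itemize}
Let $L_\L$ retain the terms with $A\subset\L$. The time-evolved measure is $\mu_t=\lim_{\L\uparrow G}\mu e^{tL_\L}$. We show below that this limit exists. For finite $S$ it is the law of the usual particle system \cite{Lig}. Define the matrices
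\[
\mathsf U_{kl}=\sum_{A\ni k,l}e_Ar_A,\qquad
\mathsf V_{ik}=\sum_{A\ni k}e_Ar_{A,i},\qquad
\mathsf E_{ij}=2\sum_Ae_Ar_{A,ij}.
\]

\begin{thm}\label{dyn}
Let $a=a(H)<\bar a$ and $b=b(H)<\infty$, and assume (\ref{R}). Let
\[
0\le t<t_0:=\min\Big\{\frac{\bar a-a}{2R},\ \frac1{R(a+b+2)}\Big\}.
\]
\begin{enumerate}
\item There is a Hamiltonian $H^t$ such that $\mu_t$ is Gibbs for $H^t$ whenever $\mu$ is Gibbs for $H$, and
\[
a(H^t)\le a+2Rt,\qquad b(H^t)\le b+R(a+b+2)^2t .
\]
\item The coupling matrix of $H^t$ is bounded entrywise by the solution of
\begin{equation}\label{ric}
\dot M=\mathcal R(M):=M\mathsf UM+\mathsf VM+M\mathsf V^{T}+\mathsf E,\qquad M(0)=J+\operatorname{diag}(a_i).
\end{equation}
In particular, its specification satisfies (\ref{first}) with $M(t)$ in place of $J$.
\end{enumerate}
\end{thm}

The conclusion has the same form as the hypothesis of Theorem \ref{exact}. Using (\ref{cosh}), we can therefore compose the two transformations.

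\begin{cor}\label{both}
In the setting of Theorem \ref{dyn}, the image of $\mu_t$ under a single-site kernel $K$ is Gibbs if $t<t_0$ and
\[
b+R(a+b+2)^2t\le4\cosh^2\frac{(h_K-a-2Rt)_+}2 .
\]
If the inequality is strict, the image satisfies the estimate (\ref{Q}) formed with $H^t$ and $d_{a+2Rt}$.
\end{cor}

At $t=0$ this is the optimal condition. We do not claim that the constants multiplying $t$ are optimal.

\subsection{Immediate loss under first-order summability}

The conditions $b(H)<\infty$ and (\ref{R}) concern second differences. The Gibbs measure and the dynamics are already defined when first differences are summable, but this does not suffice. Let $\tau_k$ be the shift on $\Z$ and $m_N(x)=N^{-1}\sum_{i=1}^Nx_i$. On $\{-1,0,1\}^\Z$ put
\begin{equation}\label{phi}
\phi(x)=\sum_{n\ge1}2^{-n}\,|m_{N_n}(x)|,\qquad N_n=2^{9n}.
\end{equation}
Then $0\le\phi\le1$ and $\sum_j\d_j(\phi)\le2$. By \emph{independent decay} we mean that each non-zero $x_i$ jumps to $0$ at rate one. The a priori measures are uniform.

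\begin{thm}\label{loss}
In each of the following translation-invariant models on $\Z$, the measure $\mu_t$ is non-Gibbs for every $t>0$.
\begin{enumerate}
\item The dynamics is independent decay, and $\mu$ is any Gibbs measure for
\[
H_\L(x)=\sum_k\big[\phi(\tau_k(0_\L x_{\L^c}))-\phi(\tau_kx)\big].
\]
Here $a(H)\le2$ and (\ref{R}) holds.
\item The spins are $(x_i,y_i)\in\{-1,0,1\}\times\{0,1\}$, and $\mu$ is the uniform product measure. The $x_i$ decay independently, and $y_k$ jumps from $1$ to $0$ at rate $1-\phi(\tau_kx)$. Here $H=0$, and the rates are bounded and satisfy Liggett's condition $\sum_j\d_j(c_0)<\infty$.
\end{enumerate}
\end{thm}

Immediate loss is known for hard-core Widom--Rowlinson models \cite{JK,KK}. The initial measures above are uniformly non-null and quasilocal. We do not claim that the first one has a translation-invariant absolutely summable potential.

\section{On the proofs of Theorem \ref{exact}(1) and Theorem \ref{good}}

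We begin with a lemma on the infinite-volume limit, which will also be used for the dynamics.

\begin{lem}\label{limit}
Let $\L_n\uparrow G$ and let $u_n$ be quasilocal. Suppose that the conditional distribution of $\mu_n$ in $\L_n$, given the outside, is proportional to $e^{u_n}\a^{\L_n}$, and that $\mu_n(f)\to\mu(f)$ for all bounded local $f$. If $\nabla_iu_n$ converges uniformly for each $i$, then $\mu$ is Gibbs for a Hamiltonian $H$ which depends only on these limits, and $\nabla_iH_i=-\lim\nabla_iu_n$.
\end{lem}

\noindent\textbf{Proof:}
Fix $o\in S^G$ and put $H_\L(\s)=\lim_n[u_n(o_\L\s_{\L^c})-u_n(\s)]$. The limit is uniform by telescoping, and it defines a Hamiltonian. Let $\g^n_\L$ be the kernel built from $u_n$. For bounded local $f$ and large $n$ we have $\mu_n(\g_\L^nf)=\mu_n(f)$. Since $\g^n_\L f$ converges uniformly to the quasilocal function $\g_\L f$, we get $\mu(\g_\L f)=\mu(f)$.
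\Cox

The next lemma is needed only at the threshold. We write $v=v_a$.

\begin{lem}\label{strict}
For $b>0$ there is a continuous, concave, non-decreasing function $\varphi$ on $[0,b]$ such that $W(\a_\eta^g,\a_\eta^{\bar g})\le\varphi(y)$ whenever $g,\bar g\in\LL_a$ and $\Lip(g-\bar g)\le y$. If $v>0$, then $\varphi(y)<vy$ for $y>0$.
\end{lem}

\noindent\textbf{Proof:}
Let $\varphi_0(y)$ be the supremum of these distances, also over $\eta$, and put $\chi(y)=vy-\varphi_0(y)$. By (\ref{interp}), applied to the segment from $g$ to $\bar g$ and to its subsegments, $\chi$ is non-negative and non-decreasing.

Suppose $v>0$ and $\chi(y)=0$ for some $y>0$. Take a maximizing sequence $(\eta_n,g_n,\bar g_n)$. Up to a constant, $\bar g_n=g_n+yf_n$ with $f_n\in\LL_1$ and $0\le f_n\le1$. Let $\psi_n$ be the cumulant generating function of $f_n$ under $\a_{\eta_n}^{g_n}$. Then $\psi_n''\le v$ on $[0,y]$, while (\ref{interp}) and Cauchy--Schwarz give $\int_0^y(v\psi_n'')^{1/2}\to vy$. A weak limit point of the laws of $f_n$ is thus a law on $[0,1]$ with $\psi''=v$ on $[0,y]$. By analyticity $\psi''=v$ on $\R$, which contradicts $0\le\psi'\le1$.

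Now $\varphi(y)=vy-b^{-1}\int_0^y\chi$ has all the stated properties.
\Cox

\noindent\textbf{Proof of Theorem \ref{exact}(1) and Theorem \ref{good}:}
Let $b(H)\le b$. Fix a finite $\L$ and $i\in\L$. The field felt by the hidden spin at $i$ is
\[
g_\L(x;\eta,\omega)=\log\int e^{-H_\L(x\,\s_{\L\ba i}\,\omega_{\L^c})}\prod_{k\in\L\ba i}\a_{\eta_k}(d\s_k),\qquad x\in S .
\]

\emph{Step 1: comparison.} Fix $x,\bar x\in S$ and $s\in[0,1]$. Let $\nu_s$ be the Gibbs distribution in $\L\ba i$ with energy $sH_\L(x\,\cdot)+(1-s)H_\L(\bar x\,\cdot)$, a priori measures $\a_{\eta_k}$ and boundary condition $\omega$. We view it as a measure on $S^{G\ba i}$. Then
\[
g_\L(x;\eta,\omega)-g_\L(\bar x;\eta,\omega)=\int_0^1\nu_s(F)\,ds,\qquad F=H_i(\bar x\,\cdot)-H_i(x\,\cdot),
\]
and $\d_k(F)\le J_{ik}d(x,\bar x)$. Define $\bar\nu_s$ in the same way from $(\bar\eta,\bar\omega)$. Put $e_k=d_a(\eta_k,\bar\eta_k)$ on $\L\ba i$, $e_k=1$ on $\L^c$, and $e_i=0$.

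The conditional distribution of $\nu_s$ at $k\in\L\ba i$ has the form $\a_{\eta_k}^g$ with $g\in\LL_{a_k}$. Compare it, at a configuration $\z$, with that of $\bar\nu_s$ at $\bar\z$. By (\ref{interp}), telescoping and Lemma \ref{strict}, their $W$-distance is at most
\[
e_k+\min\Big\{\sum_{l\neq i}C_{kl}\,d(\z_l,\bar\z_l),\ \varphi\Big(\sum_{l\ne i}J_{kl}\,d(\z_l,\bar\z_l)\Big)\Big\}.
\]
Suppose a coupling of $\nu_s$ and $\bar\nu_s$ satisfies $\E\, d(\s_l,\bar\s_l)\le r_l$ for all $l\ne i$, and set $r_i=0$. Resample the pair of spins at $k$ with an optimal coupling. This can be done measurably, by the maximal coupling if $d$ is discrete and by \cite[Corollary 5.22]{Vil} otherwise. By Jensen's inequality we may then replace $r_k$ by
\[
\min\{r_k,\ e_k+(Cr)_k,\ e_k+\varphi((Jr)_k)\}.
\]
Start from $r=1$ on $G\ba i$ and cycle through $\L\ba i$. The vectors decrease to a limit $r$, which does not depend on $x,\bar x,s,\omega,\bar\omega$, and depends on $\eta,\bar\eta$ only through $e$. It satisfies
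\begin{equation}\label{r}
r\le e+Cr,\qquad r\le e+\varphi(Jr),\qquad
\Lip\big(g_\L(\cdot;\eta,\omega)-g_\L(\cdot;\bar\eta,\bar\omega)\big)\le(Jr)_i .
\end{equation}

\emph{Step 2: the boundary condition is forgotten.} Let $r^\L$ be this vector for $\eta=\bar\eta$, and put $\e_\L=(Jr^\L)_i$. We claim that $\e_\L\to0$ along any sequence $\L\uparrow G$.

If $\|C\|<1$, then $r\le\sum_nC^ne$. Hence $\e_\L\le4\sum_{j\notin\L}Q_{ij}\to0$. This covers the case $bv<1$. If $bv=1$, let $\bar r=\limsup r^\L$ coordinatewise. By (\ref{r}) and Fatou's lemma, $\bar r\le\varphi(J\bar r)$. So $y=\sup_k\bar r_k$ satisfies $y\le\varphi(by)$, and Lemma \ref{strict} forces $y=0$. The claim follows by dominated convergence.

\emph{Step 3: the second layer.} For $\L\subset\D$, the function $e^{g_\D(\cdot;\eta,\omega)}$ is a mixture of the functions $e^{g_\L(\cdot;\eta,\tilde\omega)}$, with weights independent of $x$. Therefore $\Lip(g_\D-g_\L)\le\e_\L$, whatever the two boundary conditions. So, modulo constants, $g_\L$ converges uniformly to a function $g_i(\cdot;\eta)$ that does not depend on $\omega$.

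The marginal of $\mu'$ in $\L$ has the density
\begin{equation}\label{density}
e^{u_\L(\eta)}=\int\mu(d\omega)\,Z_\L(\omega)^{-1}\,\a_{\eta_i}\big(e^{g_\L(\cdot;\eta,\omega)}\big)
\end{equation}
with respect to $(\a')^\L$. Hence $\nabla_iu_\L\to\nabla_i\log\a_{\eta_i}(e^{g_i(\cdot;\eta)})$ uniformly, and the limit does not depend on $\mu$. Apply Lemma \ref{limit} to these marginals, extended by $\a'$ outside $\L$. This gives the Hamiltonian $H'$. It also shows that $\g_i'(\cdot|\eta)$ is the image of $\a^{g_i(\cdot;\eta)}$ under the kernel $K(d\eta_i|\s_i)$. Consequently
\[
\|\g'_i(\cdot|\eta)-\g'_i(\cdot|\bar\eta)\|\le\tfrac14\Lip\big(g_i(\cdot;\eta)-g_i(\cdot;\bar\eta)\big).
\]
If $\|C\|<1$, then $(Jr)_i\le4(Qe)_i$ in (\ref{r}). Letting $\L\uparrow G$ gives (\ref{Q}).
\Cox

\section{On the proof of Theorem \ref{exact}(2)}

We draw the second layer spins independently from a law $\l_\theta$ and study the quenched pressure of the first layer. We first construct a first-order transition in an external field. We then show that it produces a corner in $\theta$, and that a Gibbsian image allows no such corner. We work on $\Z$. On $\Z^D$ we let the same potential act on all lines parallel to the first axis. The pressure is then unchanged, and Lemma \ref{smooth} holds with cubes in place of intervals.

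\subsection*{The quenched pressure}

Since $bv_a>1$, there are $f\in\LL_1$ and $g\in\LL_a$ with $\Var_{\a_\eta^g}(f)>1/b$ on a set of positive $\a'$-measure. Shrinking $g$ slightly, we may assume $\Lip g<a$. Since $K$ is not a product, $\a^g_\eta$ is not a.s.\ constant. Hence $\a_\eta^g(f')$ is not a.s.\ constant for some $f'\in\LL_1$. Replacing $f$ by $(1-\e)f+\e f'$ with small $\e$ if necessary, we may assume that $\a_\eta^g(f)$ is not a.s.\ constant.

Put $\psi_\eta(s)=\log\a_\eta(e^{g+sf})$. Choose a probability measure $\l$ on $S'$, with an $\a'$-density bounded away from $0$ and $\infty$, and a number $b'\in(0,b)$, such that
\[
\psi:=\int\psi_\eta\,\l(d\eta)\qquad\text{satisfies}\qquad\psi''(0)>1/b' .
\]
Subtract a constant from $f$ so that $\psi'(0)=0$. Then $|f|\le1$. For small $|\theta|$ define probability measures
\[
\l_\theta=\l+\theta\dot\l,\qquad
\dot\l(d\eta)=\frac{\psi''(0)\,\psi_\eta'(0)}{\int\psi'_\z(0)^2\,\l(d\z)}\,\l(d\eta).
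\]
The normalization is such that $\int\psi_\eta'(0)\,\dot\l(d\eta)=\psi''(0)$.

Write $z_i=f(\s_i)$. Our Hamiltonians have the form $-H=\sum_ig(\s_i)+U(z)$, where $U$ is a translation-invariant absolutely summable potential on $[-1,1]^\Z$, written as a formal sum. For an interval $\L$, let $U_\L$ be the sum of the terms inside $\L$, and set
\begin{gather*}
Z_\L[\eta]=\int e^{\sum_{i\in\L}g(\s_i)+U_\L(z)}\prod_{i\in\L}\a_{\eta_i}(d\s_i),\\
P_\L(U;\theta)=\frac1{|\L|}\int\log Z_\L[\eta]\,\l_\theta^\L(d\eta).
\end{gather*}
The limit $P(U;\theta)$ exists because the terms crossing the boundary of $\L$ contribute $o(|\L|)$. It is convex in $U$. We abbreviate $P(U)=P(U;0)$ and write $U+h$ for $U+h\sum_iz_i$.

\begin{lem}\label{kac}
Let $F(x)=\max_{s\in I}(sx-\chi(s))$ on $[-1,1]$, with $I$ compact and $\chi$ continuous. Then
\[
\limsup_{N\to\infty}P\Big(U+\sum_kF(m_N(\tau_kz))\Big)\le\max_{s\in I}\,[P(U+s)-\chi(s)].
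\]
\end{lem}

\noindent\textbf{Proof:}
Tile $\Z$ by blocks $B$ of length $\ell$, and let $m_B$ be the average of $z$ over $B$. A window of length $N$ consists of whole blocks and at most $2\ell$ further sites. Each block lies in $N-\ell+1$ windows. Since $F$ is convex,
\[
\sum_kF(m_N(\tau_kz))\le\ell\sum_BF(m_B),
\]
up to an error $3\ell\|F\|_\infty/N$ per site. Dropping the terms of $U$ that meet several blocks costs $o(1)$ per site as $\ell\to\infty$, and it decouples the blocks.

Given $\e>0$, there is a finite $I_\e\subset I$, independent of $\ell$, with
\[
e^{\ell F(m_B)}\le e^{\e\ell}\sum_{s\in I_\e}e^{s\sum_{i\in B}z_i-\ell\chi(s)} .
\]
For the potential $U+s$, changing one $\eta_i$ changes $\log Z_B[\eta]$ by a bounded amount. By the Efron--Stein inequality, $\ell^{-1}\log Z_B[\eta]$ has variance $O(1/\ell)$, so it tends to $P(U+s)$ in $L^1$. Now let $N\to\infty$, then $\ell\to\infty$, then $\e\to0$.
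\Cox

\subsection*{A hidden first-order transition}

\begin{prop}\label{corner}
For every sufficiently small $w>0$ there is a potential $U$ with the following properties.
\begin{enumerate}
\item It is the sum of a finite-range and a summable pair potential, and its terms are affine in each $z_i$.
\item $|\partial_iU_\L|\le2w$ for all $\L$, and $\sum_{j\neq i}\sup|\partial_i\partial_jU|<b$.
\item The derivative of $h\mapsto P(U+h)$ jumps by at least $2w/b$ at $h=0$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof:}
Let $w$ be so small that $\psi''>1/b'$ on $[-w,w]$. Put
\[
F(x)=\max_{|s|\le w}(sx-\psi(s)),\qquad x_\pm=\psi'(\pm w).
\]
Then $F$ is convex, $|F'|\le w$, $F'$ is $b'$-Lipschitz, and $x_+-x_-\ge2w/b'$. Let $F_N(z)=\E F(m_N(\xi))$, where the $\xi_i=\pm1$ are independent with means $z_i$. This function is affine in each variable, and
\[
|\partial_iF_N|\le\frac wN,\qquad|\partial_i\partial_jF_N|\le\frac{b'}{N^2},\qquad
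0\le F_N(z)-F(m_N(z))\le\frac w{\sqrt N}.
\]
So $U^0=\sum_kF_N(\tau_kz)$ satisfies $|\partial_iU^0_\L|\le w$ and $\sum_{j\ne i}\sup|\partial_i\partial_jU^0|\le b'$. Fix $\e>0$. The pressure of the pure field $s$ is $\psi(s)$. By Lemma \ref{kac} we can therefore fix $N$ with $P(U^0)\le\e^2$.

Consider the Banach space of potentials
\[
V=h\sum_iz_i+\sum_i\sum_{j\ge1}p_jz_iz_{i+j},\qquad\|V\|=|h|+\sum_j|p_j| .
\]
Up to boundary terms, $U^0\ge\sum_i(\pm wz_i-\psi(\pm w))$. Apply Jensen's inequality under $\prod_i\a_{\eta_i}^{g\pm wf}$, and average over $\eta$ and over the two signs. This gives
\[
P(U^0+V)\ge\ell_0(V):=\frac12\sum_\pm\Big(hx_\pm+x_\pm^2\sum_jp_j\Big).
\]
Thus $\Xi(V)=P(U^0+V)-\ell_0(V)$ is continuous and non-negative, with $\Xi(0)\le\e^2$. For such a function, Ekeland's principle \cite{Eke} provides $V^*$ with $\|V^*\|\le\e$ and $\Xi(V^*+V)\ge\Xi(V^*)-\e\|V\|$ for all $V$. The potential $U=U^0+V^*$ therefore satisfies
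\begin{equation}\label{tangent}
P(U+V)-P(U)\ge\ell_0(V)-\e\|V\|\qquad\text{for all }V .
\end{equation}
Properties 1 and 2 hold if $2\e<\min\{w,b-b'\}$.

Let $x_0\pm r$ be the one-sided derivatives of $P(U+h)$ at $h=0$, so that $|x_0|\le1$. For $t>0$ put $V_n=t\sum_k(m_n(\tau_kz)-x_0)^2$. Per site, $V_n$ consists of the constant $tx_0^2$, a diagonal term of size $O(1/n)$, the field $-2tx_0$, and non-negative pair couplings with sum $t(1-1/n)$. By (\ref{tangent}),
\[
\liminf_n\,[P(U+V_n)-P(U)]\ge\frac t2\sum_\pm(x_\pm-x_0)^2-3\e t\ge t\Big(\frac{w^2}{b'^2}-3\e\Big).
\]
On the other hand, $t(x-x_0)^2=\max_{|s|\le4t}\big(sx-sx_0-s^2/(4t)\big)$ on $[-1,1]$. Lemma \ref{kac} gives, as $t\downarrow0$,
\[
\limsup_n\,[P(U+V_n)-P(U)]\le\max_{|s|\le4t}\Big(r|s|-\frac{s^2}{4t}\Big)+o(t)\le tr^2+o(t).
\]
Hence $r^2\ge w^2/b'^2-3\e$, and $r\ge w/b$ if $\e$ was chosen small enough.
\Cox

\subsection*{The transition is visible in the second layer}

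\begin{lem}\label{visible}
If $w$ is small enough and $U$ is as in Proposition \ref{corner}, then $\theta\mapsto P(U;\theta)$ is not differentiable at $0$.
\end{lem}

\noindent\textbf{Proof:}
Let $|h|,|\theta|\le w^2$. The constants in $O(\cdot)$ below depend only on $K,f,g,\l$. Put $s_i=\partial_iU_\L+h$. This does not depend on $z_i$, and $|s_i|\le3w$. For the potential $U+h$, integration over $\s_i$ gives
\[
Z_\L[\eta]=Z_i\,\big\langle e^{\psi_{\eta_i}(s_i)}\big\rangle_i .
\]
Here $Z_i$ and $\langle\cdot\rangle_i$ are the partition function and the expectation in $\L\ba i$ with $z_i$ set to zero. They do not depend on $\eta_i$. The first three derivatives of $\psi_\eta$ are bounded uniformly in $\eta$, so
\begin{align*}
\log\langle e^{\psi_{\eta_i}(s_i)}\rangle_i&=\psi_{\eta_i}(0)+\psi_{\eta_i}'(0)\langle s_i\rangle_i+O(w^2),\\
\frac{\langle\psi_{\eta_i}'(s_i)e^{\psi_{\eta_i}(s_i)}\rangle_i}{\langle e^{\psi_{\eta_i}(s_i)}\rangle_i}&=\psi_{\eta_i}'(0)+\psi_{\eta_i}''(0)\langle s_i\rangle_i+O(w^2).
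\end{align*}
The second expression is the mean of $z_i$ given $\eta$. Integrate the first line with $\dot\l(d\eta_i)$ and the second with $\l_\theta(d\eta_i)$. Then average over the other $\eta_k$ with $\l_\theta$, and over $i\in\L$. If $\bar s$ is the resulting average of $\langle s_i\rangle_i$ and $c_0=\int\psi_\eta(0)\,\dot\l(d\eta)$, we obtain
\[
\partial_\theta P_\L(U+h;\theta)=c_0+\psi''(0)\bar s+O(w^2),\qquad
\partial_hP_\L(U+h;\theta)=\psi''(0)\bar s+O(w^2).
\]
Integrate the difference along the segment from $(h,\theta)=(y,0)$ to $(0,y)$, and let $\L\uparrow\Z$. For $|y|\le w^2$ this gives
\[
P(U;y)=P(U+y)+c_0y+O(w^2|y|).
\]
By Proposition \ref{corner} and convexity, for $0<y\le w^2$,
\[
P(U;y)+P(U;-y)-2P(U;0)\ge\big(2w/b-O(w^2)\big)\,y .
\]
The coefficient is positive for small $w$.
\Cox

\begin{lem}\label{smooth}
Let $\mu$ be a translation-invariant Gibbs measure for $-H=\sum_ig(\s_i)+U$. If $P(U;\cdot)$ is not differentiable at $0$, then $\mu'$ is non-Gibbs.
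\end{lem}

\noindent\textbf{Proof:}
Let $e^{u_V}$ be the density (\ref{density}) of the marginal of $\mu'$ in a finite set $V$. For intervals, $u_\L=\log Z_\L[\eta]+c_\L+o(|\L|)$ uniformly in $\eta$, with constants $c_\L$. By translation invariance,
\begin{equation}\label{deriv}
\frac d{d\theta}\,\frac1{|\L|}\int u_\L\,d\l_\theta^\L=\frac1{|\L|}\sum_{i\in\L}\Theta_{\L-i}(\theta),\qquad
\Theta_V(\theta)=\int u_V\ \dot\l(d\eta_0)\,\l_\theta^{V\ba0}(d\eta).
\end{equation}
Since $\dot\l$ has total mass zero, we may replace $u_V$ in $\Theta_V$ by $\log p_V$, where $p_V$ is the conditional density of $\eta_0$ given $\eta_{V\ba0}$. By (\ref{density}), $|\log p_V|\le a(H)$.

Suppose that the conditional distribution of $\eta_0$ has a version that is quasilocal in variational distance. Then, for any $\e>0$, there is a finite $V_0$ such that $\int|p_V-p_{V'}|\,\a'(d\eta_0)\le\e$ almost surely for all finite $V,V'\supset V_0$. The finite-dimensional marginals of $\mu'$ are equivalent to products of $\a'$, so this also holds almost surely under products of $\l_\theta$. The density of $\dot\l$ is bounded. Hence the uniformly bounded functions $\Theta_V$ converge uniformly in $\theta$ as $V\uparrow\Z$. So do the derivatives (\ref{deriv}), and $P(U;\cdot)$ is continuously differentiable near $0$. This is a contradiction.
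\Cox

\noindent\textbf{Proof of Theorem \ref{exact}(2):}
Take $w$ small and $U$ from Proposition \ref{corner}. Since $f\in\LL_1$, we have $a(H)\le\Lip g+2w<a$ and $b(H)<b$. Lemmas \ref{visible} and \ref{smooth} show that $\mu'$ is non-Gibbs.
\Cox

\section{Proof of short-time Gibbsianness for interacting dynamics}

We use the following form of the maximum principle, which needs no compactness.

\begin{lem}\label{max}
Let $Y=\sup_\iota y_\iota$ be the supremum of a family of $C^1$ functions of time. Suppose that $Y$ and $\chi$ are continuous, $\kappa\ge0$, and $\dot y_\iota\le\kappa(Y-y_\iota)+\chi$ for all $\iota$. Then $Y(t)\le Y(0)+\int_0^t\chi$.
\end{lem}

\noindent\textbf{Proof:}
Multiply by $e^{\kappa t}$, integrate, and take the supremum. This gives
\[
e^{\kappa t}Y(t)\le Y(0)+\int_0^te^{\kappa s}(\kappa Y+\chi)\,ds .
\]
The function $Y(0)+\int_0^t\chi$ satisfies this relation with equality, so Gronwall's lemma applies.
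\Cox

\noindent\textbf{Proof of Theorem \ref{dyn}:}

\emph{Step 1: the Riccati equation.} For $k\in A$ we have $\sum_jr_{A,kj}\ge\sum_jr_{A,j}\ge2|A|r_A$. Thus (\ref{R}) gives
\[
\|\mathsf U\|\le R/2,\qquad\|\mathsf V\|\le R,\qquad\|\mathsf V^T\|\le R,\qquad\|\mathsf E\|\le2R .
\]
Hence $\mathcal R$ is locally Lipschitz and $\|\mathcal R(M)\|\le\frac R2(\|M\|+2)^2$. It is also monotone on non-negative matrices. Put $m=a+b+2$ and compare with $\dot y=Ry^2/2$, $y(0)=m$. For $t\le1/(Rm)$, equation (\ref{ric}) has a non-negative solution, and
\begin{equation}\label{Mbound}
\|M(t)-M(0)\|\le\frac m{1-Rmt/2}-m\le Rm^2t .
\end{equation}

\emph{Step 2: the log-density.} Fix a finite $\L$. The dynamics $L_\L$ leaves the spins outside $\L$ unchanged. Given these spins, $\mu e^{tL_\L}$ has a density proportional to $e^{u}$, where $u=u_t^\L=\log(e^{tL_\L^*}e^{-H_\L})$ and
\[
L^*_\L\rho(\s)=\sum_{A\subset\L}\Big[\int\hat c_A(\s,d\xi)\,\rho(\xi\s_{A^c})-c_A(\s,S^A)\,\rho(\s)\Big].
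\]
This is a bounded operator on quasilocal functions, and it preserves positivity after a constant is added. So $u$ is quasilocal and $C^1$ in $t$ in the uniform norm. It solves $\partial_tu=\sum_{A\subset\L}F_A$, with
\[
F_A(\s)=\int\hat c_A(\s,d\xi)\,e^{w_\xi(\s)}-c_A(\s,S^A),\qquad w_\xi(\s)=u(\xi\s_{A^c})-u(\s).
\]
For distinct $i,j\in\L$ put $X_{ii}=\d_i(u)$ and $X_{ij}=\d_{ij}(u)$. All other entries of $X$ are zero. Then $X$ is symmetric, it is continuous in $t$, and $X(0)\le M(0)$. We claim that for $t<t_0$,
\begin{equation}\label{apriori}
X_{ii}(t)\le a+2Rt,\qquad X(t)\le M(t).
\end{equation}

\emph{Step 3: proof of (\ref{apriori}).} We work up to the first time at which $\max_kX_{kk}$ reaches $\bar a$. Until then $e^{w_\xi}\le e_A$. Put $n_{A,i}=\sum_{k\in A}X_{ik}$. For fixed $\xi$,
\begin{equation}\label{w}
\d_i(w_\xi)\le n_{A,i},\qquad\nabla_iw_\xi\le X_{ii}-\nabla_iu,\qquad
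\nabla_i\nabla_jw_\xi\le X_{ij}-\nabla_i\nabla_ju .
\end{equation}
For $i\notin A$, the first bound follows by telescoping over $A$. For $i\in A$ it holds because $u(\xi\s_{A^c})$ does not depend on $\s_i$. The other two hold because a difference of $u(\xi\s_{A^c})$ is either zero or a difference of $u$ of the same kind. All right-hand sides in (\ref{w}) are non-negative.

The mean value theorem now gives
\[
\nabla_iF_A\le e_Ar_A(X_{ii}-\nabla_iu)+2e_Ar_{A,i}.
\]
Apply Lemma \ref{max} to the family of all differences $\nabla_iu$, with $\kappa=\sum_{A\subset\L}e_Ar_A$. We get $X_{ii}(t)\le a_i+t\mathsf E_{ii}\le a+2Rt$. In particular, the level $\bar a$ is not reached before $t_0$.

For second differences, label the four configurations by $00,10,01,11$. Let $w$ be the bilinear interpolation of the four values of $w_\xi$ on the unit square. By (\ref{w}),
\[
\nabla_i\nabla_je^{w_\xi}=\int_{[0,1]^2}e^{w}\,(\partial_1\partial_2w+\partial_1w\,\partial_2w)
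\le e_A\big(X_{ij}-\nabla_i\nabla_ju+n_{A,i}n_{A,j}\big).
\]
Insert $c=\hat c_A$ and $p=e^{w_\xi}$ in the product rule
\[
\nabla_i\nabla_j(cp)=c_{00}\nabla_i\nabla_jp+(c_{10}-c_{00})(p_{11}-p_{10})+(c_{01}-c_{00})(p_{11}-p_{01})+(\nabla_i\nabla_jc)\,p_{11}.
\]
Since $c_{00}$ is a positive measure, we obtain
\[
\nabla_i\nabla_jF_A\le e_A\big[r_A(X_{ij}-\nabla_i\nabla_ju)+r_An_{A,i}n_{A,j}+r_{A,i}n_{A,j}+r_{A,j}n_{A,i}+2r_{A,ij}\big].
\]
Summing over $A$ gives
\[
\partial_t\nabla_i\nabla_ju\le\kappa(X_{ij}-\nabla_i\nabla_ju)+\mathcal R(X)_{ij}.
\]
Lemma \ref{max} and the diagonal bound yield $X(t)\le M(0)+\int_0^t\mathcal R(X)\,ds$ entrywise. As $\mathcal R$ is monotone and locally Lipschitz, $\|(X-M)_+\|$ is bounded by a constant times its own time integral. It therefore vanishes, which proves (\ref{apriori}).

\emph{Step 4: comparison of volumes.} Enlarge the spin space to $S\times\{0,1\}$, with the uniform a priori measure on the added marks. Let $H$ ignore the marks. Perform the update in $A$ only if all marks in $A$ equal $1$, and never change the marks. The same numbers $r_A,r_{A,i},r_{A,ij}$ are valid for this system, because only trivial bounds were used inside $A$. So (\ref{apriori}) holds for it in any finite $\D\supset\L$, with the same $M$.

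With all marks equal to $1$, its log-density is $u_t^\D$. With the marks in $\D\ba\L$ set to $0$, it is $u_t^\L-(H_\D-H_\L)$. Changing these marks one at a time, we find for $i\in\L$ that
\begin{equation}\label{cauchy}
|\nabla_iu_t^\D-\nabla_iu_t^\L|\le\sum_{j\notin\L}M_{ij}(t).
\end{equation}
The right-hand side tends to zero as $\L\uparrow G$.

The same device shows that $\mu_t$ exists. Let $f$ be bounded and depend only on the spins in $\Gamma\subset\L$. For $f_t=e^{tL_\D}f$ and $i\in\D$,
\[
\partial_t\nabla_if_t\le\sum_{A\subset\D}\Big[r_A\big(\d_i(f_t)-\nabla_if_t\big)+r_{A,i}\sum_{k\in A}\d_k(f_t)\Big].
\]
By Lemma \ref{max} and iteration, $\d_i(f_t)\le2\|f\|_\infty(e^{t\mathsf V}1_\Gamma)_i$. Applied to the marked system, this gives
\[
\|e^{tL_\D}f-e^{tL_\L}f\|_\infty\le2\|f\|_\infty\sum_{j\notin\L}(e^{t\mathsf V}1_\Gamma)_j .
\]
The sum tends to zero because $\|\mathsf V^T\|<\infty$. So all finite-dimensional marginals of $\mu e^{tL_\L}$ converge in variation, and Kolmogorov's theorem defines $\mu_t$.

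By (\ref{cauchy}), Lemma \ref{limit} applies and provides $H^t$, independently of $\mu$. The bounds (\ref{apriori}) pass to the limit. Together with (\ref{Mbound}) they give both statements.
\Cox

\section{Proof of the results on immediate loss}

Both examples have the same hidden model. Let $T>0$ and let $\rho\ne\d_0$ be an even probability measure on $[-T,T]$. For spins $z_i\in[-T,T]$ and $0\le s<T$ put
\[
z_i^s=\operatorname{sgn}(z_i)1_{|z_i|>s},\qquad\text{so that}\qquad\int_0^Tz_i^s\,ds=z_i .
\]
The model has a priori measure $\rho$ and formal weight $\exp\sum_k\int_0^T\phi(\tau_kz^s)\,ds$.

A convex function of a sum is supermodular, and $z_i^s$ increases with $z_i$. So the weight is log-supermodular, also after truncating (\ref{phi}) or adding fields. Hence the FKG inequality holds in finite volume, and expectations of increasing functions increase with the boundary condition \cite{Pre}. Let $\langle\cdot\rangle_\L^\pm$ denote the expectation in $\L$ with boundary condition $\pm T$.

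\begin{prop}\label{mag}
There is $s_*>0$ such that $\langle z_0\rangle_\L^+\ge s_*$ for all finite $\L\ni0$.
\end{prop}

\noindent\textbf{Proof:}
Let $P_n(h)$ be the pressure, with free boundary conditions, when only the first $n$ terms of (\ref{phi}) are kept and the field $h\sum_iz_i$ is added. We claim that, with $c_1=4T+1$,
\begin{equation}\label{scale}
0\le P_n(h)-P_{n-1}(h+2^{-n})\le c_18^{-n}\qquad\text{for }h\ge0 .
\end{equation}
The lower bound follows from $|m_N|\ge m_N$.

For the upper bound put $q=8^n$, so that $N_n=q^3$. Tile a long interval $\D$ by blocks $B$ of length $q^2$. Summing over the windows inside $\D$, we have
\[
\sum_k\int_0^T|m_{N_n}(\tau_kz^s)|\,ds\le\sum_B\int_0^T\Big|\sum_{i\in B}z_i^s\Big|\,ds+\frac{2T|\D|}q .
\]
Split $[0,T)$ into $q$ equal intervals. On each of them let $\vartheta_B(s)=\pm1$ be a sign of $\sum_{i\in B}z_i^s$ at the left endpoint. Each path $s\mapsto z_i^s$ makes at most one jump, of size one. Thus replacing $|\sum_{i\in B}z_i^s|$ by $\vartheta_B(s)\sum_{i\in B}z_i^s$ costs at most another $2T|\D|/q$. There are $2^{|\D|/q}$ sign patterns. For a fixed pattern the total field term is
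\[
Y=\sum_B\sum_{i\in B}\int_0^T\big(h+2^{-n}\vartheta_B(s)\big)z_i^s\,ds .
\]
Put $\bar Y=(h+2^{-n})\sum_iz_i$. Both $\bar Y+Y$ and $\bar Y-Y$ are odd and increasing. In the zero-field model with $n-1$ terms, symmetry and FKG give
\[
\langle e^{\bar Y}\rangle-\langle e^Y\rangle=2\Big\langle\sinh\frac{\bar Y+Y}2\,\sinh\frac{\bar Y-Y}2\Big\rangle\ge0 .
\]
Summing over the sign patterns proves (\ref{scale}).

For $0\le h\le1$, the single-site conditional densities with respect to $\rho$ are at least $e^{-4T}$, and all covariances of spins are non-negative. So the finite-volume pressures, which are even in $h$, have second derivative at least $e^{-4T}\Var_\rho(z_0)$. Hence $P_n(h)-P_n(0)\ge c_2h^2$, with $c_2>0$ independent of $n$.

Now put $p_n(h)=P_n(h+2^{-n})$ and consider the slopes
\[
s_n=2^n\big(p_n(0)-p_n(-2^{-n})\big)\ge c_22^{-n}.
\]
By (\ref{scale}), $0\le p_n-p_{n-1}\le c_18^{-n}$ on $[-2^{-n},\infty)$. Convexity of $p_{n-1}$ then gives $s_n\ge s_{n-1}-c_14^{-n}$. Choose $k$ with $s_*:=c_22^{-k}-c_14^{-k}>0$. Then $s_n\ge s_*$ for all $n\ge k$. By convexity, $p_n(h)-p_n(0)\ge s_*h$ for $h>0$.

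The terms of (\ref{phi}) beyond the $n$th change energy differences by at most $2^{1-n}T$ per site. So $p_n$ converges to the pressure of the full model with plus boundary condition. By convexity again, in a field $h>0$,
\[
\liminf_{\D\uparrow\Z}\frac1{|\D|}\sum_{i\in\D}\langle z_i\rangle_{\D,h}^+\ge s_* .
\]
Monotonicity gives $\langle z_i\rangle^+_{\D,h}\le\langle z_0\rangle^+_{\L,h}$ whenever $i+\L\subset\D$. Thus $\langle z_0\rangle^+_{\L,h}\ge s_*$, and we let $h\downarrow0$.
\Cox

\noindent\textbf{Proof of Theorem \ref{loss}:}
Let $q_\L^\pm$ be the $\rho$-density of $z_0$ under $\langle\cdot\rangle_\L^\pm$, defined on all of $[-T,T]$ by the Gibbs formula. By symmetry $q^-_\L(z)=q_\L^+(-z)$. For $z>z'$, the ratio $q_\L^\pm(z)/q_\L^\pm(z')$ is the expectation, given $z_0=z'$, of an increasing function of all other spins. So it is at least as large for the plus as for the minus boundary condition. In other words, $q_\L^+(z)/q_\L^+(-z)$ is non-decreasing in $z$. Call its value at $T$ $\kappa_\L$. Proposition \ref{mag} gives
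\begin{equation}\label{kappa}
s_*\le\int_{(0,T]}z\,\big(q^+_\L(z)-q^+_\L(-z)\big)\,\rho(dz)\le T(\kappa_\L-1).
\end{equation}

In both examples we condition on $x_i(t)=0$ in $\L\ba0$, and on $x_i(t)=+1$ throughout $\D\ba\L$ or $x_i(t)=-1$ throughout $\D\ba\L$. A spin that is non-zero at time $t$ has been constant up to that time.

In example 1 take $T=1$ and $z_i=x_i(0)$. Let $\rho$ be proportional to $(1-e^{-t},1,1-e^{-t})$ on $\{-1,0,1\}$, which is the likelihood of $x_i(t)=0$. Consider the ratio of the conditional probabilities of $x_0(t)=1$ and $x_0(t)=-1$. Since $H_\L$ is quasilocal, it tends to $\kappa_\L^{\pm1}$ as $\D\uparrow\Z$.

In example 2 take $T=t$ and $z_i=\int_0^tx_i(s)\,ds$, so that $x_i(s)=z_i^s$ for $s<t$. Let $\rho$ be the law of $z_i$ given $x_i(t)=0$. Condition also on $y_k(t)=1$ in $\D\ba0$, and compare the values $(1,1)$ and $(-1,1)$ at the origin. Given $z$, the probability that $y_k(t)=1$ throughout $\D$ is proportional to
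\[
\exp\sum_{k\in\D}\int_0^t\phi(\tau_kz^s)\,ds .
\]
As $\D\uparrow\Z$, its dependence on $z_\L$ converges to that of the hidden model with boundary condition $\pm T$. The convergence is uniform in the spins outside $\D$, because $\sum_j\d_j(\phi)<\infty$. So the ratio of the two conditional probabilities again tends to $\kappa_\L^{\pm1}$.

In both cases the weight changes by a bounded factor when $z_0$ is changed. So the two values at the origin have conditional probabilities bounded below by a positive constant depending only on $t$. A quasilocal version of the conditional distribution would therefore force $\kappa_\L/\kappa_\L^{-1}\to1$ as $\L\uparrow\Z$. This contradicts (\ref{kappa}).
\Cox

\end{document}
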